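\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ynp}{Y_{n,p}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\setlist{itemsep=0.2em,topsep=0.2em}

\title{Local resilience of spanning surfaces\\ in random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological version of Dirac's theorem, suggested by Gowers and proved by Georgakopoulos, Haslegrave, Montgomery, and Narayanan, states that minimum codegree $(1/3+o(1))n$ forces a $3$-uniform hypergraph to contain a spanning triangulation of any fixed closed surface. In this paper we transfer this theorem to sparse random complexes. We show that if $p\ge n^{-1/2}\log^{50}n$, then w.h.p.\ every subcomplex of the Linial--Meshulam random $2$-complex with minimum codegree at least $(1/3+\eps)np$ contains a spanning triangulation of every closed surface of Euler genus at most $n/\log^2n$. The constant $1/3$ cannot be lowered, and only a polylogarithmic factor separates the bound on $p$ from the threshold at which a spanning sphere first appears.
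\end{abstract}

\section{Introduction}

Dirac's theorem~\cite{Dirac} guarantees a Hamilton cycle in every graph with $n\ge3$ vertices and minimum degree at least $n/2$. A Hamilton cycle is a triangulation of the circle which uses all the vertices, and this point of view suggests a two-dimensional problem. Let $H$ be a $3$-uniform hypergraph ($3$-graph for short), whose edges we call \emph{faces}. A \emph{surface in $H$} is a set of faces which generates a simplicial complex homeomorphic to a connected closed surface. It is \emph{spanning} if it uses every vertex of $H$. The study of such objects goes back to Brown, Erd\H{o}s, and S\'os~\cite{BES}, who showed that the number of faces needed to force a sphere has order $n^{5/2}$. The same holds for all other surfaces by the work of Kupavskii, Polyanskii, Tomon, and Zakharov~\cite{KPTZ} and of Sankar~\cite{Sankar}.

Gowers and, independently, Conlon asked which degree conditions force a spanning sphere. An asymptotically sharp answer was given by Georgakopoulos, Haslegrave, Montgomery, and Narayanan. The \emph{codegree} of a pair of vertices is the number of faces containing it, and $\delta_2(H)$ denotes the minimum codegree.

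\begin{theorem}[\cite{GHMN}]\label{thm:dense}
For every surface and every $\eps>0$, every $3$-graph $H$ with sufficiently many vertices $n$ and $\delta_2(H)\ge(1/3+\eps)n$ contains a spanning copy of that surface.
\end{theorem}

Versions for other degree conditions and higher dimensions, all in dense hypergraphs, can be found in~\cite{ALLR,ILMPS}.

Spanning spheres are also well understood in the random setting. Let $\Ynp$ be the random $3$-graph on $n$ vertices in which every triple is a face independently with probability $p$. This is the random $2$-complex of Linial and Meshulam~\cite{LM}. Luria and Tessler~\cite{LT} proved that $\sqrt{27e/(256n)}$ is a sharp threshold for $\Ynp$ to contain a spanning sphere. The link between results of these two kinds is the notion of local resilience, introduced for graphs by Sudakov and Vu~\cite{SV}.

\begin{definition}[Local resilience]
Let $\cP$ be a monotone increasing property. The \emph{local resilience} of a $3$-graph $Y$ with respect to $\cP$ is the least $r$ such that one can obtain a $3$-graph without $\cP$ by deleting at most an $r$-fraction of the faces of $Y$ at every pair of vertices.
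\end{definition}

Lee and Sudakov~\cite{LS} transferred Dirac's theorem to random graphs. In random hypergraphs there are resilience theorems for perfect matchings~\cite{FK} and for tight Hamilton cycles~\cite{APP}, among others. For spanning surfaces we are not aware of any resilience result with $p=o(1)$.

There is a concrete obstacle. The proof of Theorem~\ref{thm:dense} joins surfaces to each other by means of spheres of bounded size. When $p=n^{-1/2+o(1)}$, the complex $\Ynp$ w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.}\ has $n^{5/2+o(1)}$ faces but only $n^{2+o(1)}$ spheres of bounded size. All of them can thus be destroyed by deleting a vanishing fraction of the faces. Our main result shows that the dense theorem survives nevertheless.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $p\ge n^{-1/2}\log^{50}n$. Then w.h.p.\ every spanning subgraph $H\subseteq\Ynp$ with $\delta_2(H)\ge(1/3+\eps)np$ contains a spanning copy of every surface of Euler genus at most $n/\log^2n$.
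\end{theorem}

By the result of Luria and Tessler, the bound on $p$ is best possible apart from the logarithmic factor, whose exponent we have not tried to optimise. The constant $1/3$ is tight by a construction from~\cite{GHMN}. Split the vertices into three almost equal classes $V_i$, $i\in\mathbb Z_3$, and keep only the faces of $\Ynp$ which, for some $i$, have two vertices in $V_i$ and one in $V_{i+1}$. W.h.p.\ every pair keeps a $(1/3\pm o(1))$-fraction of its faces. Two remaining faces which share a pair have the same index $i$, so every surface misses a class. This gives the following.

\begin{theorem}\label{thm:res}
If $p\ge n^{-1/2}\log^{50}n$, then for every fixed surface the local resilience of $\Ynp$ with respect to containing a spanning copy of it is w.h.p.\ $2/3\pm o(1)$.
\end{theorem}

Theorem~\ref{thm:main} also implies that, for any $3$-graph as in Theorem~\ref{thm:dense}, the conclusion w.h.p.\ remains true if each face is kept independently with probability $n^{-1/2}\log^{50}n$. For $p=1$ we obtain a proof of Theorem~\ref{thm:dense} which does not use the regularity lemma and allows the genus to grow with $n$.

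We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} and, as in~\cite{GHMN}, assemble the surface from double pyramids and similar pieces by taking connected sums. Spheres of bounded size are replaced by spheres of logarithmic size. For this we show that every $3$-graph can be made `flexible' by deleting $n^{5/2}\log^6n$ faces. This is a fault-tolerant and self-reproducing form of the admissibility arguments in~\cite{KPTZ,Sankar}, and its proof uses a sampling argument of Bodwin and Patel~\cite{BP}. To obtain the constant $1/3$ we cover most of the vertices greedily, guided by a potential function which keeps the codegrees into the uncovered set large. Further borrowed ideas are credited where they appear.

Section~\ref{sec:tools} collects the properties of $\Ynp$ that we need and a lemma about cycles. Section~\ref{sec:complexes} introduces the basic complexes and flexibility. In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from five lemmas, which are proved in Sections~\ref{sec:absorbing}--\ref{sec:connecting}. Section~\ref{sec:conclusion} discusses what remains open.

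\section{Tools and preliminaries}\label{sec:tools}

All $3$-graphs live on a set $V$ of $n$ vertices, and we identify a $3$-graph with its set of faces. An \emph{ordered face} is an ordered triple whose entries form a face. For a $3$-graph $F$ we write $N_F(xy)=\{z: xyz\in F\}$ and $\deg_F(xy,S)=|N_F(xy)\cap S|$, both being trivial if $x=y$. The \emph{link} of a vertex $a$ is the graph $F_a=\{xy: axy\in F\}$. For a graph $G$ and sets $S,T$, not necessarily disjoint, $e_G(S,T)$ is the number of pairs $(x,y)\in S\times T$ with $xy\in G$.

We may assume $\eps\le1/10$. Throughout the paper $n$ is large and
\[
 \alpha=\eps/10,\qquad \lambda=\log n,\qquad K=\lambda^9,\qquad \sigma=\lambda^{-16},\qquad p\ge\lambda^{50}/\sqrt n .
\]
In particular $np^2\ge\lambda^{100}$ and $\lambda^4/p\le\sqrt n/\lambda^{46}$. Logarithms are natural, implicit constants may depend on $\eps$, and we ignore rounding.

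We use Chernoff's inequality in the following form. If $X$ is hypergeometric, or is a sum of independent random variables with values in $[0,6]$, and $\mathbb EX\le\mu$, then $\Pr[|X-\mathbb EX|>\delta\mu]\le2e^{-\delta^2\mu/18}$ for $0<\delta\le1$.

\begin{lemma}\label{lem:typical}
W.h.p.\ $Y\sim\Ynp$ has the following properties.
\begin{enumerate}[label=\textup{(Y\arabic*)},leftmargin=3em]
\item\label{Y1} For all distinct $a,x,y$ we have $|N_Y(ax)|\le2np$ and $|N_Y(ax)\cap N_Y(ay)|\le2np^2$.
\item\label{Y2} For all $a$ and all sets $S,T$ of size at least $\lambda^4/p$ we have $e_{Y_a}(S,T)\le(1+1/\lambda)p|S||T|$.
\item\label{Y3} For all distinct $a,x$ and all $S,T\subseteq N_Y(ax)$ we have $\big|e_{Y_a}(S,T)-p|S||T|\big|\le\sigma n^2p^3$.
\item\label{Y4} Let $E_1,E_2,E_3\subseteq V\times V$, and let $\cT$ be the set of triples $(x,y,z)$ with $(x,y)\in E_1$, $(y,z)\in E_2$ and $(z,x)\in E_3$. Then $\cT$ contains at most $p|\cT|+\sigma pn^3$ ordered faces of $Y$.
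\end{enumerate}
\end{lemma}

\begin{proof}
Each part follows from Chernoff's inequality and the union bound, and for \ref{Y1} this is immediate. In \ref{Y2}, if the larger set has size $s$, there are at most $n^{2s+1}$ choices and each fails with probability $e^{-\Omega(\lambda^2s)}$. For \ref{Y3} we first expose $N_Y(ax)$, which we may assume has size at most $2np$. The edges of $Y_a$ inside this set are still unexposed, and the mean of $e_{Y_a}(S,T)$ is within $2np^2$ of $p|S||T|$. There are at most $4^{2np}$ choices of $S,T$, each failing with probability $e^{-\Omega(\sigma^2n^2p^3)}=e^{-\Omega(\lambda^{68}np)}$. In \ref{Y4} there are $2^{3n^2}$ choices, each failing with probability $e^{-\Omega(\sigma^2pn^3)}$.
\end{proof}

From now on we fix $Y$ with these properties and $H\subseteq Y$ with $\delta_2(H)\ge(1/3+10\alpha)np$. We apply \ref{Y2} to smaller sets by enlarging them first. In particular, for every vertex $a$, set $T$ and number $t\ge\max\{|T|,\lambda^4/p\}$,
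\begin{equation}\label{eq:few}
 \text{fewer than $\lambda^4/p$ vertices $x$ satisfy }\deg_Y(ax,T)>(1+1/\lambda)pt .
\end{equation}

\begin{definition}
A pair $e$ is \emph{$\beta$-poor} for a set $A$ if $\deg_H(e,A)<(1/3+\beta)p|A|$. The set $A$ is \emph{rich} if $|A|\ge n/\lambda^6$ and, for every $a\in V$, all but at most $\sqrt n$ vertices $x$ satisfy $\deg_H(ax,A)\ge(1/3+5\alpha)p|A|$. A rich set of size at least $n/\lambda^4$ is a \emph{ground set}.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\alpha\le\beta\le10\alpha$, $|A_0|\ge n/\lambda^6$ and $|A\triangle A_0|\le\alpha|A_0|/3$. Then every vertex lies in fewer than $\lambda^4/p$ pairs which are $(\beta-\alpha)$-poor for $A$ but not $\beta$-poor for $A_0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:few} with $T=A_0\setminus A$ and $t=\alpha|A_0|/3$. If a pair is neither exceptional nor $\beta$-poor for $A_0$, then it has at least $(1/3+\beta-\alpha/2)p|A_0|\ge(1/3+\beta-\alpha)p|A|$ neighbours in $A$.
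\end{proof}

\subsection{Cycles with disjoint labels}

A graph with $v\le n$ vertices and more than $2v$ edges has a subgraph of minimum degree $3$, and hence a cycle of length at most $4\lambda$. We also need cycles whose vertices and edges represent disjoint objects. The next lemma is a form of a result of Janzer~\cite{Janzer}, proved with the degree weights of~\cite{JS,KLLT}. Janzer's method was first applied to surfaces in~\cite{KPTZ}.

\begin{lemma}\label{lem:cycle}
Let $\Gamma$ be a loopless multigraph with $N\le n^3$ vertices. Let every vertex and edge be labelled by a subset of $V$ of size at most two, so that vertex labels are non-empty and disjoint from the labels of incident edges. Suppose that for every vertex $\xi$ and every $c\in V$, at most $s$ edges $\xi\xi'$ have $c$ in their own label or in the label of $\xi'$, where $s\ge1$. If $k\ge3\lambda$ and $\Gamma$ has at least $50k^3sN$ edges, then $\Gamma$ contains a cycle of length $2k$ whose $4k$ labels are pairwise disjoint.
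\end{lemma}

\begin{proof}
Passing to a subgraph, assume that all degrees $d_\xi$ are at least $d=50k^3s$. Give each edge $\xi\xi'$ the weight $(d_\xi d_{\xi'})^{-1/2}$, and each walk the product of the weights of its edges. Let $M$ be the weighted adjacency matrix, so that $h_j=\operatorname{tr}M^{2j}$ is the total weight of the closed walks of length $2j$. Since $1$ is an eigenvalue of $M$, we have $h_k\ge1$. H\"older's inequality then gives $h_{k-1}\le N^{1/k}h_k^{1-1/k}\le 3h_k$.

For a closed walk $\xi_0e_1\xi_1\dots e_{2k}\xi_{2k}$, let $\Lambda_i$ be the union of the labels of $\xi_{i-1}$ and $e_i$. Call the walk \emph{bad} if two of the sets $\Lambda_i$ intersect. It suffices to show that the bad walks have total weight less than $h_k$. Every bad walk has a cyclic shift in which $\Lambda_1$ meets $\Lambda_2\cup\dots\cup\Lambda_{k+1}$.

For an oriented edge $e_1$ from $\xi_0$ to $\xi_1$ and a vertex $\zeta$, let $b(e_1,\zeta)$ be the weight of the walks $\xi_1e_2\dots e_{k+1}\zeta$ for which this happens. Then $b(e_1,\zeta)\le M^k(\xi_1,\zeta)$. Each such walk conflicts with at most $4ks$ edges $e_1$, so the sum of $b(e_1,\zeta)$ over the edges entering $\xi_1$ is at most $4ks\,M^k(\xi_1,\zeta)$. By the Cauchy--Schwarz inequality, the bad walks have weight at most
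\[
 2k\sum_{e_1,\zeta}\frac{M^{k-1}(\xi_0,\zeta)}{\sqrt{d_{\xi_0}}}\cdot\frac{b(e_1,\zeta)}{\sqrt{d_{\xi_1}}}
 \le2k\sqrt{h_{k-1}}\sqrt{\frac{4ks\,h_k}{d}}
 \le\sqrt{\frac{48k^3s}{d}}\;h_k<h_k. \qedhere
\]
\end{proof}

\section{Definitions of some complexes}\label{sec:complexes}

Suppose that two surfaces have exactly three common vertices and that these form a face $f$ of both. Their union with $f$ removed is a copy of their connected sum, and we call it their \textbf{sum along $f$}.

The \textbf{fan} with centre $v$ over a path $x_0\dots x_j$ is the disc with faces $vx_{i-1}x_i$, $1\le i\le j$. Its boundary is the cycle $vx_0\dots x_j$.

A \textbf{$w$-absorber} is a fan in $H$ with centre $u\ne w$ over a path $x_0\dots x_j$, $j\ge2$, such that $ux_0x_j\in H$ and $x_0\dots x_jx_0$ is a cycle in $H_w$. A surface $\Sigma$ \emph{carries} the absorber if it contains the fan and $x_0x_j$ is not an edge of $\Sigma$. If moreover $w\notin V(\Sigma)$, we can replace the fan by the faces
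\begin{equation}\label{eq:absorb}
 wx_0x_1,\ \dots,\ wx_{j-1}x_j,\ wx_jx_0,\ ux_0x_j .
\end{equation}
These form a disc with the same boundary. The result is a surface homeomorphic to $\Sigma$ with vertex set $V(\Sigma)\cup\{w\}$.

\begin{definition}
A $3$-graph $F$ is \textbf{flexible} if every pair has codegree $0$ or at least $\sqrt n$, and the following holds. For all $f,f'\in F$ with $|f\cap f'|\ge2$ and every set $Z$ of at most $2K$ vertices, $F$ contains a sphere with at most $9\lambda$ vertices which includes $f$ and $f'$ and has no vertex in $Z\setminus(f\cup f')$.
\end{definition}

\begin{lemma}\label{lem:flexible}
Every $3$-graph $F$ can be made flexible by deleting at most $\lambda^6n^{5/2}$ faces.
\end{lemma}

\begin{proof}
Call an edge $yz$ of a graph \emph{weak} if some set of at most $3K$ vertices other than $y,z$ meets every cycle of length at most $4\lambda$ through $yz$. Let $\theta=\lambda^5\sqrt n$. We apply the following rules to the current $3$-graph, still denoted by $F$, for as long as possible.
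\begin{enumerate}[(1)]
\item If a pair has positive codegree at most $3\theta$, delete all faces containing it.
\item If $xyz$ is a face and there are at least $\theta$ vertices $x'\ne x$ such that $yz$ is a weak edge of $F_x\cap F_{x'}$, delete $xyz$ and \emph{charge} $yz$ to each of these ordered pairs $(x,x')$.
\end{enumerate}
The first rule deletes at most $3\theta n^2$ faces. To bound the second, fix $(x,x')$ and let $e_1,\dots,e_m$ be the edges charged to it, in chronological order. They are distinct. When $e_i$ is charged, all of $e_i,\dots,e_m$ lie in $F_x\cap F_{x'}$; let $Z_i$ be a set which shows that $e_i$ is weak at that time.

As in~\cite{BP}, select each vertex independently with probability $\rho=1/(6K)$. Keep $e_i$ if both its ends are selected and no vertex of $Z_i$ is. Each $e_i$ is kept with probability at least $\rho^2/2$. The kept edges contain no cycle of length at most $4\lambda$, since such a cycle would meet $Z_i$ for its earliest edge $e_i$. So their number is at most twice the number of selected vertices. Taking expectations gives $m\rho^2/2\le2\rho n$, that is, $m\le24Kn$. Hence the second rule deletes at most $24Kn^3/\theta$ faces, and the total is at most $\lambda^6n^{5/2}$.

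It remains to check that the final $3$-graph is flexible. Every positive codegree exceeds $3\theta$. Let $f=xyz$ and $f'=x'yz$. We may assume $x'\ne x$, as otherwise we can replace $x'$ by another vertex of $N_F(yz)\setminus Z$. Since neither rule applies, there is $x''\in N_F(yz)\setminus(Z\cup\{x,x'\})$ such that $yz$ is weak neither in $F_x\cap F_{x''}$ nor in $F_{x'}\cap F_{x''}$. We can therefore find paths $\pi\subseteq F_x\cap F_{x''}$ and $\pi'\subseteq F_{x'}\cap F_{x''}$ from $y$ to $z$, with lengths between $2$ and $4\lambda-1$, whose interiors avoid each other and $Z\cup\{x,x',x''\}$.

The fans over $\pi$ with centres $x$ and $x''$ form a disc with boundary $xyx''z$. The fans over $\pi'$ with centres $x'$ and $x''$ form a disc with boundary $x'yx''z$. Finally, $f$ and $f'$ form a disc with boundary $xyx'z$. The union of these three discs is the required sphere.
\end{proof}

The spheres provided by flexibility lie in the flexible $3$-graph itself. This allows us to iterate.

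\begin{lemma}\label{lem:fan}
Let $F$ be flexible, let $x_0\dots x_j$ be a path in $F_v$ with $1\le j\le4\lambda$, and let $|Z|\le K$. Then $F$ contains a sphere with at most $9j\lambda$ vertices which includes the fan with centre $v$ over this path, has no other vertex in $Z$, and has no edge $x_ix_{i'}$ with $|i-i'|>1$.
\end{lemma}

\begin{proof}
Let $f_i=vx_{i-1}x_i$ and $Z'=Z\cup\{v,x_0,\dots,x_j\}$. For each $i$ we construct a sphere $\Sigma_i$ which has these properties for the path $x_0\dots x_i$ and meets $Z'$ only in $v,x_0,\dots,x_i$. Flexibility gives $\Sigma_1$. Given $\Sigma_i$, let $g=vx_iz$ be its face at the edge $vx_i$ other than $f_i$. As $z$ is adjacent to $x_i$ and $z\ne x_{i-1}$, it is not on the path. Choose a sphere $T\subseteq F$ with at most $9\lambda$ vertices which contains $g$ and $f_{i+1}$ and otherwise avoids $Z'\cup V(\Sigma_i)$. The only vertices of the path in $T$ are $x_i$ and $x_{i+1}$, so we may take $\Sigma_{i+1}$ to be the sum of $\Sigma_i$ and $T$ along $g$.
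\end{proof}

Removing the fan from this sphere leaves a disc with boundary $vx_0\dots x_j$, which we call a \textbf{lid}. If $j\ge2$, then a lid contains no chord of its boundary, and so each of its faces has an interior vertex.

\begin{lemma}\label{lem:handles}
If $F$ is flexible and some link $F_v$ contains $K_{2,3}$, then $F$ contains a torus and a projective plane with $O(\lambda)$ vertices each.
\end{lemma}

\begin{proof}
Let the classes of $K_{2,3}$ be $\{y,z\}$ and $\{x_1,x_2,x_3\}$. The hexagons $vx_iyx_{i+1}zx_{i+2}$, $i\in\mathbb Z_3$, are the regions of an embedding of $K_{3,3}$ in the torus. The cycles $vx_1yx_2$, $vyx_1zx_2$ and $vyx_2zx_1$ are the regions of an embedding of a subdivided $K_4$ in the projective plane. Each of these cycles consists of $v$ and a path in $F_v$. In either case, we fill the three regions with lids whose interiors avoid each other and the six named vertices.
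\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Not all faces of $H$ need be usable, since some may be cut off from the rest. The following structure singles out a large family of faces which can be joined to each other.

\begin{definition}
Let $A$ be a ground set of size $m$. A \emph{frame} for $A$ consists of a flexible $3$-graph $P\subseteq H[A]$, disjoint sets $B,S\subseteq A$, and sets $C_a\subseteq A$ for $a\in B\cup S$, such that the following hold.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} $|A\setminus(B\cup S)|\le\sigma n$ and $|B|\ge\alpha m$.
\item\label{F2} If $a\in B$, then $C_a=A$. If $a\in S$, then $m/4\le|C_a|\le3m/4$ and $e_{H_a}(C_a,A\setminus C_a)\le\sigma pn^2$.
\item\label{F3} For every $a\in B\cup S$, all but at most $\sigma pn^2$ edges of $H_a[C_a]$ lie in $P_a$.
\item\label{F4} For all disjoint $f,f'\in P$ and every set $Z$ with $|Z|\le K$, there is a sphere in $H[A]$ with at most $400\lambda$ vertices which includes $f$ and $f'$ and has no vertex in $Z\setminus(f\cup f')$.
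\end{enumerate}
\end{definition}

\begin{lemma}[Connecting Lemma]\label{lem:connecting}
Every ground set has a frame.
\end{lemma}

We fix one frame for every ground set $A$ and write $P(A)$ for its $3$-graph. Note that $\sigma n^3=o(|A|^3)$ and $\sigma n^2=o(|A|^2)$. By richness and \ref{F3}, the link in $P(A)$ of a vertex of $B$ has $\Omega(p|A|^2)\gg n^{3/2}$ edges, and so contains $K_{2,3}$. Thus Lemma~\ref{lem:handles} applies to $P(A)$.

As the surface grows, the set of available vertices changes, and its frame changes with it. A \emph{stage} is a triple $(\Sigma,f,A)$ in which $\Sigma$ is a surface in $H$, $A$ is a ground set with $|V(\Sigma)\cap A|\le K/2$, and $f$ is a face of both $\Sigma$ and $P(A)$.

\begin{lemma}[Gluing Lemma]\label{lem:gluing}
Let $(\Sigma,f,A)$ be a stage, and let $A'$ be a ground set disjoint from $V(\Sigma)$ with $|A\triangle A'|\le|A|/\lambda$. Let $\Sigma'$ be a surface in $H[A']$ with at most $K/4$ vertices and with two distinct faces $g,g'\in P(A')$. Then there is a stage $(\Sigma'',g',A')$ with the following properties.
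\begin{enumerate}[(i)]
\item $\Sigma''$ is homeomorphic to the connected sum of $\Sigma$ and $\Sigma'$.
\item $V(\Sigma'')$ consists of $V(\Sigma)\cup V(\Sigma')$ and at most $800\lambda$ \emph{extra} vertices, all in $A\cup A'$.
\item $\Sigma''$ contains all faces of $\Sigma\cup\Sigma'$ except $f$ and $g$, and has no new edge inside $V(\Sigma)\cup V(\Sigma')$.
\end{enumerate}
\end{lemma}

We refer to this operation as \emph{attaching} $\Sigma'$. The next three lemmas supply the spheres to be attached. Lemmas~\ref{lem:absorbing} and~\ref{lem:single} are proved in Section~\ref{sec:absorbing}, and Lemma~\ref{lem:covering} in Section~\ref{sec:covering}.

\begin{lemma}[Absorbing Lemma]\label{lem:absorbing}
Let $A$ be a ground set with $|A|\ge n/2$, and let $W\subseteq V\setminus A$ satisfy $|W|\ge n/\lambda^5$. Then for some $w\in W$ there is a sphere in $P(A)$ with at most $36\lambda^2$ vertices which carries a $w$-absorber and has at least two faces outside it.
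\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:covering}
Let $A$ be a ground set and let $R\subseteq A$ be rich with $|R|\ge n/(2\lambda^5)$. Let $\mu>0$, and let $\omega\colon R\to[0,\lambda^2\mu]$ have average at most $\mu$. Then $P(A)$ contains a sphere with between $\lambda^8$ and $7\lambda^8$ vertices, all in $R$, on which the average of $\omega$ is at most $(1+2/\lambda)\mu$.
\end{lemma}

\begin{lemma}\label{lem:single}
Let $A$ be a ground set and $w\in A$. Then $H[A]$ contains a sphere with $O(\lambda)$ vertices which passes through $w$ and has at least two faces in $P(A)$.
\end{lemma}

\subsection{Proof of the main result}

The plan is as follows. We set aside a small set $X$, build a small copy of the required surface, and equip it with absorbers for almost all vertices of $X$. We then cover almost all of $V\setminus X$ by large spheres. The few vertices left without an absorber are covered one at a time with the help of $X$, and the rest of $X$ is absorbed. Throughout, $\Sigma$ denotes the current surface.

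By Chernoff's inequality, a random set of size $n/\lambda^3$ w.h.p.\ has no $9\alpha$-poor pair. Fix such a set $X$. No pair is $10\alpha$-poor for $V$. By Lemma~\ref{lem:stable}, every set which differs from $V$ in $o(n)$ vertices, or from $X$ in $o(|X|)$ vertices, is a ground set.

\medskip\noindent\textbf{Step 1.}
Let $A=V\setminus X$. By flexibility, $P(A)$ contains a sphere with at most $9\lambda$ vertices, which gives an initial stage. In Steps~1 and~2 we always attach with respect to $A'=V\setminus(X\cup V(\Sigma))$. These two steps use $O(n/\lambda)$ vertices in total, so $A'$ is always a ground set. It differs from the previous one in at most $K/2$ vertices, so the Gluing Lemma applies. No vertex of $X$ is used.

By Lemma~\ref{lem:handles} and the classification of surfaces, after attaching at most $n/\lambda^2$ tori or projective planes we may assume that $\Sigma$ is a copy of the required surface. This takes $O(n/\lambda)$ vertices. From now on we attach only spheres.

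\medskip\noindent\textbf{Step 2.}
Let $W$ be the set of those $w\in X$ for which we have not yet built an absorber. While $|W|\ge n/\lambda^5$, we attach a sphere given by the Absorbing Lemma, choosing $g$ and $g'$ outside the absorber. This takes $O(|X|\lambda^2)=O(n/\lambda)$ vertices. The absorbers are vertex-disjoint, and by part~(iii) of the Gluing Lemma they are carried by all later surfaces.

\medskip\noindent\textbf{Step 3.}
From now on we attach with respect to $A'=V\setminus V(\Sigma)$. The first such set differs from the previous ground set in at most $|X|+K/2$ vertices, and each later one in at most $K/2$. This is within the bound of the Gluing Lemma.

Let $R_0=V\setminus(X\cup V(\Sigma))$, and let $\cE$ be the set of pairs which are not $9\alpha$-poor for $R_0$. By Lemma~\ref{lem:stable}, every vertex lies in fewer than $\lambda^4/p$ pairs outside $\cE$. Set
\[
 q=\lambda^2\qquad\text{and}\qquad\Phi(R)=\sum_{e\in\cE}\deg_H(e,R)^{-q}.
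\]
We attach spheres inside $R_0$, each with at least $\lambda^8$ vertices. Let $R_i$ be $R_0$ minus the vertices of the first $i$ of these spheres; extra vertices are not removed from $R_i$. We stop once $|R_i|<n/\lambda^5$, and we maintain
\begin{equation}\label{eq:potential}
 \Phi(R_i)\le\Phi(R_0)\big(|R_0|/|R_i|\big)^{q(1+4/\lambda)}.
\end{equation}
There are at most $n/\lambda^8$ spheres, so this step uses $O(n/\lambda^7)$ extra vertices.

Suppose that \eqref{eq:potential} holds and $|R_i|\ge n/\lambda^5$. As $\Phi(R_0)\le n^2((1/3+9\alpha)p|R_0|)^{-q}$, every $e\in\cE$ satisfies
\[
 \deg_H(e,R_i)\ge\Phi(R_i)^{-1/q}\ge n^{-2/q}\Big(\frac{|R_i|}{|R_0|}\Big)^{4/\lambda}(1/3+9\alpha)p|R_i|\ge(1/3+8\alpha)p|R_i| .
\]
Hence no pair of $\cE$ is $8\alpha$-poor for $R_i$ or for $R_i\cup X$. The set $A'$ is $R_i\cup X$ minus $O(n/\lambda^7)$ extra vertices, so it is a ground set by Lemma~\ref{lem:stable}. For $v\in R_i$ define
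\[
 \omega(v)=\sum_{e\in\cE:\ v\in N_H(e)}\deg_H(e,R_i)^{-q-1}.
\]
These weights sum to $\Phi(R_i)$. Obtain $R$ from $R_i$ by removing the extra vertices and all $v$ with $\omega(v)>\lambda^2\Phi(R_i)/|R_i|$. Then $|R|=(1-O(\lambda^{-2}))|R_i|$, so $R$ is rich by Lemma~\ref{lem:stable}. The Covering Lemma with $\mu=\Phi(R_i)/|R|$ gives a sphere in $P(A')$ whose vertex set $U\subseteq R$ satisfies
\[
 \sum_{v\in U}\omega(v)\le(1+3/\lambda)\,\Phi(R_i)\,|U|/|R_i| .
\]
We attach this sphere, so that $R_{i+1}=R_i\setminus U$. For $d\ge\sqrt n$ and $0\le j\le K$, the mean value theorem gives $(d-j)^{-q}\le d^{-q}+(1+\lambda^{-2})qjd^{-q-1}$. Using this with $d=\deg_H(e,R_i)$ and $j=\deg_H(e,U)$, and summing over $e\in\cE$, we get
\[
 \Phi(R_{i+1})\le\Phi(R_i)\Big(1+q(1+4/\lambda)\frac{|U|}{|R_i|}\Big)\le\Phi(R_i)\Big(\frac{|R_i|}{|R_{i+1}|}\Big)^{q(1+4/\lambda)}.
\]
Thus \eqref{eq:potential} is preserved.

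\medskip\noindent\textbf{Step 4.}
Now fewer than $2n/\lambda^5$ vertices outside $\Sigma$ have no absorber. As long as there is such a vertex $w$, we attach a sphere through $w$ given by Lemma~\ref{lem:single}. This takes $O(n/\lambda^4)$ vertices. Therefore $A'$ always differs from $X$ in $o(|X|)$ vertices and is a ground set, as required.

\medskip\noindent\textbf{Step 5.}
For every remaining vertex $w$, the surface $\Sigma$ carries a $w$-absorber. As the absorbers are vertex-disjoint, we can perform the replacement \eqref{eq:absorb} for all these vertices. The result is a spanning copy of the required surface. \qed

\section{Proof of the Absorbing Lemma}\label{sec:absorbing}

In this section $m=|A|$, and $P$ and $B$ refer to the frame of $A$.

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
By richness and \ref{F1}, the number of ordered faces $(w,b,y)$ of $H$ in $W\times B\times A$ is at least $|W|(|B|-\sqrt n)pm/3=\Omega(|W|pn^2)$.

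Fix $b\in B$ and consider the vertices $y\in A$ for which the pair $by$ lies in no face of $P$. All but $\sqrt n$ of them are incident with at least $pm/3$ edges of $H_b[A]$, none of which is in $P_b$. By \ref{F3} there are only $O(\sigma n)$ such vertices. By \ref{Y1}, such pairs $by$ account for $O(\sigma pn^3)=o(|W|pn^2)$ of our triples.

Hence for some $w\in W$, the link $H_w$ has $\Omega(pn^2)$ edges with positive codegree in $P$. Each of them has codegree at least $\sqrt n$ in $P$. So there is $u\in A$ such that $H_w\cap P_u$ has $\Omega(pn^{3/2})$ edges, which is more than $2n$. This graph contains a cycle $x_0\dots x_jx_0$ with $2\le j\le4\lambda$. The fan with centre $u$ over $x_0\dots x_j$ is a $w$-absorber, and the sphere given by Lemma~\ref{lem:fan} carries it. The faces outside the fan form a disc with a boundary of length at least four, so there are at least two of them.
\end{proof}

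The Absorbing Lemma only treats some vertex of a large set. A prescribed vertex $w$ may lie in no face of $P$ at all. To reach it, we use a sphere with $w$ as its north pole, which has two circles of latitude and whose southern faces lie in $P$.

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We count tuples $(b,y,z,z',v)$ of distinct vertices of $A\setminus\{w\}$ with
\[
 wyb,\ ybz\in H\qquad\text{and}\qquad bzz',\ zz'v\in P .
\]
All but $\sqrt n$ vertices $b\in B$ satisfy $\deg_H(wb,A)\ge pm/3$. Fix such a vertex. Since $A$ is rich and $pm\gg\sqrt n$, there are at least $(pm/4)^3$ paths $wyzz'$ in $H_b[A]$; we choose their vertices one by one, avoiding the at most $\sqrt n$ vertices of degree less than $pm/3$. By \ref{F3} and \ref{Y1}, at most $2\sigma pn^2\cdot2np^2=o(p^3m^3)$ of these paths have $zz'\notin P_b$. Each of the others extends by at least $\sqrt n-3$ vertices $v$. So there are $\Omega(p^3m^4\sqrt n)$ tuples, and some $v$ occurs in $\Omega(p^3m^3\sqrt n)$ of them.

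Fix this $v$. Let $\Gamma$ be the bipartite graph between two copies of $A\times A$ in which each such tuple gives an edge from $(y,z)$ to $(b,z')$. Label each vertex by the set of its entries and each edge by $\varnothing$. The ratio of the number of edges to the number of vertices is $\Omega(p^3m\sqrt n)=\Omega(\lambda^{46}np^2)$. Every edge satisfies
\[
\begin{aligned}
 b&\in N_Y(yw)\cap N_Y(yz), &\qquad z'&\in N_Y(zb)\cap N_Y(zv),\\
 y&\in N_Y(bw)\cap N_Y(bz), & z&\in N_Y(by)\cap N_Y(bz').
\end{aligned}
\]
By \ref{Y1}, one end of an edge and one entry of its other end thus leave at most $2np^2$ options for the last entry. Hence Lemma~\ref{lem:cycle} applies with $s=4np^2$ and $k=\lceil3\lambda\rceil$.

The first entries along the resulting cycle form a cycle in $H_w$, and the second entries form a disjoint cycle in $P_v$. The faces $ybz$ and $bzz'$ triangulate an annulus between these two cycles. Adding the faces $wyb$ and $zz'v$ gives a sphere with $4k+2$ vertices, and the $2k$ faces $zz'v$ lie in $P$.
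\end{proof}

\section{Proof of the Covering Lemma}\label{sec:covering}

Let $r=|R|$ and $k=\lambda^8$, and let $P,B,S,C_a$ refer to the frame of $A$. Note that $r^2\ge n^2/(4\lambda^{10})$. Order $R$ by increasing weight. Let $T$ consist of the first $r/\lambda$ vertices and $U$ of the first $2r/3$ vertices, and let $\mu_T$ and $\mu_U$ be the largest weights in $T$ and $U$. Then
\[
 \mu\ge\Big(\frac23-\frac1\lambda\Big)\mu_T+\frac{\mu_U}3\ge\Big(1-\frac3{2\lambda}\Big)\frac{2\mu_T+\mu_U}3 .
\]
We find a sphere in $P$ which consists of two \emph{poles} in $R$ together with either $2k$ vertices of $T$, or $4k$ vertices of $T$ and $2k$ further vertices of $U$. In both cases the vertices other than the poles have average weight at most $(2\mu_T+\mu_U)/3$. The poles add at most $2\lambda^2\mu$ to the total, so such a sphere is as required. By \ref{F1}, one of $T\cap B$ and $T\cap S$ has at least $r/(3\lambda)$ vertices. Call this set $T'$.

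\medskip\noindent\textbf{Case 1: $T'\subseteq B$.}
As $R$ is rich, $H$ has at least $|T'|(|T'|-\sqrt n)pr/3$ ordered faces $(x,y,u)\in T'\times T'\times R$. By \ref{F3}, at most $2\sigma pn^2|T'|=o(|T'|^2pr)$ of them are not in $P$. This leaves at least $pn^3/\lambda^{18}$. By convexity there are at least $p^2n^4/(2\lambda^{36})$ tuples $(x,y,u,u')$ with $x,y\in T'$, distinct $u,u'\in R$, and $xyu,xyu'\in P$. So for some $u\ne u'$, the graph $P_u\cap P_{u'}$ has at least $p^2n^2/(4\lambda^{36})\ge50k^3n$ edges inside $T'$. Lemma~\ref{lem:cycle}, with every vertex labelled by itself, empty edge labels and $s=1$, gives a cycle of length $2k$ in this graph. The double pyramid over this cycle with poles $u$ and $u'$ is the required sphere.

\medskip\noindent\textbf{Case 2: $T'\subseteq S$.}
Now the vertices of $T'$ are inserted, with degree three, into the faces of a double pyramid. This requires triangles in their links. We count these by a variant of an argument used by Fischer, \v{S}kori\'c, Steger, and Truji\'c~\cite{FSST} to extend edges to triangles in subgraphs of random graphs.

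Fix $a\in T'$ and put $C=C_a\cap R$. By richness of $R$ and \ref{F2},
\[
 e_{H_a}(C_a,C)\ge(|C_a|-\sqrt n)(1/3+5\alpha)pr-\sigma pn^2=(1/3+5\alpha-o(1))p|C_a|r .
\]
So \ref{Y2} gives $|C|\ge(1/3+4\alpha)r$. The same argument for $A\setminus C_a$ gives $|R\setminus C|\ge(1/3+4\alpha)r$, and hence $|C|\le(2/3-4\alpha)r$.

Let $G=P_a[C]$. By \ref{F2} and \ref{F3}, only $o(pr^2)$ edges of $H_a$ between $C$ and $R$ are missing from $G$. Together with richness and \eqref{eq:few}, this shows that all but $o(r)$ vertices $x\in C$ satisfy
\[
 \deg_G(x)\ge(1/3+4\alpha)pr,\qquad\deg_Y(ax,C)\le\tfrac23pr,\qquad\deg_Y(ax,R\setminus U)\le(1/3+\alpha)pr .
\]
Let $U'$ be the set of such vertices in $C\cap U$. Since $|C\cap U|\ge4\alpha r$, we have $|U'|\ge3\alpha r$. Each vertex of $U'$ has at least $3\alpha pr$ neighbours in $C\cap U$ in the graph $G$. By \ref{Y2}, only $o(pr^2)$ edges join $U'$ to $(C\cap U)\setminus U'$. Hence $\ell:=e_G(U',U')\ge8\alpha^2pr^2$.

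Consider the triples $(x,y,u)\in U'\times U'\times C$ with $xy\in G$ and $xu,yu\in Y_a$. By \ref{Y3}, their number is
\[
 \sum_{x\in U'}e_{Y_a}\big(N_G(x)\cap U',\,N_Y(ax)\cap C\big)\le\tfrac23p^2r\ell+\sigma rn^2p^3 ,
\]
while the number of those with $xu\in G$ is
\[
 \sum_{x\in U'}e_{Y_a}\big(N_G(x)\cap U',\,N_G(x)\big)\ge(1/3+4\alpha)p^2r\ell-\sigma rn^2p^3 .
\]
By symmetry, the same number have $yu\in G$. Thus at least $8\alpha p^2r\ell-3\sigma rn^2p^3\ge\alpha^3p^3r^3$ of the triples are triangles in $G$.

A \emph{cap} on an ordered pair $(x,y)\in U\times U$ is a pair $(u,a)\in R\times T'$ with $axy,axu,ayu\in P$. Summing the last bound over $a\in T'$, we find at least $p^3n^4/\lambda^{22}$ caps in total. A cap $(u,a)$ on $(x,y)$ has $u\in N_Y(ax)\cap N_Y(ay)$ and $a\in N_Y(xy)\cap N_Y(xu)$. So by \ref{Y1} it shares a vertex with at most $8np^2$ caps on $(x,y)$. The average number of caps on a pair is much larger than $np^2$. By convexity, there are at least $p^6n^6/(2\lambda^{44})$ ways to choose $(x,y)$ and an ordered pair of disjoint caps $(u,a),(u',a')$ on it. Fix $u$ and $u'$ which occur in at least $p^6n^4/(2\lambda^{44})$ of these choices.

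Let $\Gamma$ be the multigraph on $U$ which has an edge $xy$ with label $\{a,a'\}$ for every $(a,a')$ such that $(u,a)$ and $(u',a')$ are disjoint caps on $(x,y)$. Label every vertex by itself. Then $\Gamma$ has at least $n(np^2)^3/(4\lambda^{44})$ edges. Every edge satisfies
\[
 a\in N_Y(xy)\cap N_Y(xu)\qquad\text{and}\qquad y\in N_Y(ax)\cap N_Y(au),
\]
and likewise with $a',u'$ in place of $a,u$. So $x$ and any one of $y,a,a'$ leave at most $(2np^2)^2$ options for the other two, and we may take $s=12(np^2)^2$ in Lemma~\ref{lem:cycle}. As $np^2/\lambda^{44}\ge\lambda^{56}\gg k^3$, we obtain a cycle of length $2k$ with disjoint labels.

Form the double pyramid over this cycle with poles $u$ and $u'$. For each edge $xy$ of the cycle, subdivide the triangle $xyu$ by $a$ and the triangle $xyu'$ by $a'$. All faces of the resulting sphere lie in $P$. Besides the poles, it has $4k$ vertices of $T$ and $2k$ further vertices of $U$. \qed

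\section{Proof of the Connecting Lemma}\label{sec:connecting}

We first show that, after some cleaning, the link of a typical vertex has one or two highly connected parts. We then show that for a positive fraction of the vertices it has only one. These vertices serve as hubs through which all connections are routed.

Let $m=|A|$, $\tau=\lambda^{-22}$ and $t=\lambda^{-17}n$. Lemma~\ref{lem:flexible} gives a flexible $F\subseteq H[A]$ which misses at most $\lambda^6n^{5/2}\le\tau^2pn^3$ faces of $H[A]$. Call $a\in A$ \emph{sound} if it lies in at most $\tau pn^2$ of the missing faces. At most $3\tau n$ vertices of $A$ are not sound.

\subsection{The sides of a link}

Let $a$ be sound. From $F_a[A]$, repeatedly remove vertices whose current degree is less than $(1/3+4\alpha)pm$, and call the remaining graph $G_a$. We claim that fewer than $t$ vertices are removed. Otherwise let $D$ consist of the first $t$ of them. By richness, all but $\sqrt n$ vertices of $D$ are incident with at least $\alpha pm$ edges of $H_a[A]$ which are missing from $F_a$ or lie inside $D$. Then \ref{Y2} gives
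\[
 (t-\sqrt n)\alpha pm\le2\tau pn^2+2pt^2 ,
\]
which is impossible as $tm\ge\lambda\tau n^2$ and $t=o(m)$.

Let $G$ be obtained from $G_a$ by deleting at most $4K$ vertices, so that its minimum degree is at least $(1/3+3\alpha)pm$. Applying \ref{Y2} to $N_G(x)$ and $N_G(N_G(x))$ shows that every ball of radius two in $G$ has more than $m/3$ vertices. No three such balls are disjoint. Hence $G$ has at most two components, each with more than $m/3$ vertices and diameter at most $9$.

Call $a$ \emph{whole} if $G_a$ cannot be disconnected by deleting at most $2K$ vertices. In this case $V(G_a)$ is the only \emph{side} of $a$. Otherwise call $a$ \emph{split}, delete at most $2K$ vertices so as to disconnect $G_a$, and call the vertex sets of the two components the \emph{sides} of $a$. Deleting $2K$ further vertices cannot create a third component. So in both cases we have the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
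\item\label{S1} Any two vertices in the same side of $a$ are joined in $F_a$ by a path of length at most $9$ which avoids any given set of at most $2K$ other vertices.
\item\label{S2} Each side of $a$ has more than $m/3$ vertices, and at most $2t$ vertices of $A$ are in no side of $a$.
\item\label{S3} All but at most $5\lambda^{-17}pn^2$ edges of $H_a[A]$ lie in $F_a$ and have both ends in the same side.
\end{enumerate}
For \ref{S3}, note that $F_a$ has no edge between different sides, and that by \ref{Y1} at most $2t\cdot2np$ edges meet a vertex which is in no side.

\subsection{Many vertices are whole}

A triple $(x,y,z)\in A\times A\times A$ is \emph{joined at $x$} if $x$ is sound and $y,z$ lie in the same side of $x$. Being joined at $y$ or at $z$ is defined in the same way, and the triple is \emph{coherent} if it is joined at all three entries. By \ref{S3} and the bound on the number of vertices which are not sound, only $O(\lambda^{-17}pn^3)=o(pm^3)$ ordered faces of $H[A]$ are not coherent.

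Let $D(x,y)$ be the set of all $z$ such that $(x,y,z)$ is coherent, and let $E$ be the set of pairs $(x,y)\in A\times A$ with $|D(x,y)|\le(1/3+4\alpha)m$. Number the sides of each vertex, and classify the coherent triples $(x,y,z)$ with $(x,y)\in E$ according to which side is used at each of the three entries. This gives at most eight classes, each of the form considered in \ref{Y4}. Counting the ordered faces $(x,y,z)$ of $H[A]$ with $(x,y)\in E$, we get
\[
 (|E|-m\sqrt n)(1/3+5\alpha)pm\le p|E|(1/3+4\alpha)m+8\sigma pn^3+o(pm^3).
\]
Therefore $|E|=o(m^2)$.

Choose $x,y,z\in A$ uniformly and independently, and let $J$ be the number of entries at which $(x,y,z)$ is joined. Then $\Pr[J=3]\ge1/3+4\alpha-o(1)$. With probability $1-o(1)$, all three sets $D(x,y)$, $D(y,z)$ and $D(z,x)$ have more than $m/3$ elements, and so two of them intersect. If, say, $v\in D(x,y)\cap D(z,x)$, then $y$ and $z$ both lie in the side of $x$ which contains $v$, and so $J\ge1$. Hence
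\[
 \mathbb EJ\ge\Pr[J\ge1]+2\Pr[J=3]\ge5/3+8\alpha-o(1).
\]
On the other hand, if $x$ is split, then by \ref{S2} two random vertices lie in the same side of $x$ with probability at most $(1/3)^2+(2/3)^2=5/9$. Writing $B_0$ for the set of whole vertices, we get $\mathbb EJ\le3(5/9+|B_0|/m)$. It follows that $|B_0|\ge2\alpha m$.

\subsection{The frame}

By \ref{S2}, every sound vertex $a$ has a side $M_a$ which contains at least $\alpha m/2$ whole vertices. Call a sound vertex $a$ \emph{good} if $a\in M_b$ for all but at most $\alpha m/10$ vertices $b\in B_0$. By \ref{S2} again, at most $20t/\alpha$ sound vertices are not good.

Let $Q$ be the set of faces of $F$ which contain a good vertex $a$ together with a vertex of $M_a$. Let $P\subseteq Q$ be given by Lemma~\ref{lem:flexible}. At most $3\tau n$ vertices lie in more than $\tau pn^2$ faces of $Q\setminus P$. Among the other good vertices, let $B$ consist of the whole ones and $S$ of the split ones. Put $C_a=A$ for $a\in B$ and $C_a=M_a$ for $a\in S$. Then \ref{F1} holds because $6\tau n+20t/\alpha\le\sigma n$. Properties \ref{F2} and \ref{F3} follow from \ref{S2} and \ref{S3}.

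To prove \ref{F4}, write $f=axy$ and $f'=a'x'y'$, where $a$ and $a'$ are good, $x\in M_a$ and $x'\in M_{a'}$. Choose a good whole vertex $b\in M_a$ with $a\in M_b$. Then choose a whole vertex $b'\in M_{a'}\cap M_b$ with $a',b\in M_{b'}$. Each time there are at least $\alpha m/2-\alpha m/5-o(m)$ choices, so we can take $b$ and $b'$ distinct and outside $Z\cup f\cup f'$. Let
\[
 (v_0,\dots,v_5)=(x,a,b,b',a',x').
\]
For $1\le i\le4$ we have $v_{i-1},v_{i+1}\in M_{v_i}$. By \ref{S1}, there is a path $\pi_i$ of length at most $9$ from $v_{i-1}$ to $v_{i+1}$ in $F_{v_i}$. We may choose these paths so that their interiors avoid each other and $Z\cup f\cup f'\cup\{b,b'\}$.

List first $f$, then for $i=1,\dots,4$ the faces of the fan with centre $v_i$ in the order in which they occur along $\pi_i$, and finally $f'$. This gives faces $g_0=f,g_1,\dots,g_j=f'$ of $F$ with $j\le37$. Each $g_i$ with $i\ge1$ consists of two vertices of $g_{i-1}$ and one vertex which occurs in no earlier face.

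By flexibility, we can successively choose spheres $T_1,\dots,T_j\subseteq F$, each with at most $9\lambda$ vertices, such that $T_i$ contains $g_{i-1}$ and $g_i$ and otherwise avoids $Z$, all the listed faces, and the earlier spheres. Then $T_{i+1}$ meets $T_1\cup\dots\cup T_i$ exactly in the vertices of $g_i$. Taking sums along $g_1,\dots,g_{j-1}$ yields a sphere as in \ref{F4}. This proves the Connecting Lemma. \qed

\subsection{Proof of the Gluing Lemma}

Let $m=|A|$, and let $B$ and $B'$ belong to the frames of $A$ and $A'$. We first find a face common to both frames. Let $I=(A\cap A')\setminus V(\Sigma')$. This set misses at most $2m/\lambda$ vertices of each of $A$ and $A'$, so $|B\cap I|,|B'\cap I|\ge\alpha m/2$. For every $b\in B\cap I$, richness of $A$ and \ref{Y2} give
\[
 e_{H_b}(B'\cap I,I)\ge(|B'\cap I|-\sqrt n)pm/3-O(pm^2/\lambda)=\Omega(pm^2).
\]
So $H[I]$ has $\Omega(pm^3)$ faces which contain a vertex of $B$ and a vertex of $B'$. By \ref{F3}, only $O(\sigma pn^3)=o(pm^3)$ of them fail to lie in $P(A)\cap P(A')$. Fix a face $h\subseteq I$ in this intersection. It is disjoint from $V(\Sigma)$ and from $V(\Sigma')$.

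Apply \ref{F4} for $A$ with $Z=(V(\Sigma)\cap A)\cup V(\Sigma')$ to get a sphere $T$ containing $f$ and $h$. Then apply \ref{F4} for $A'$ with $Z=V(T)\cup V(\Sigma')$ to get a sphere $T'$ containing $h$ and $g$. Recall that $A'$ is disjoint from $V(\Sigma)$. So in the sequence $\Sigma,T,T',\Sigma'$, consecutive members meet exactly in $f$, $h$ and $g$ respectively, and all other pairs are disjoint. Let $\Sigma''$ be the sum along these three faces. It satisfies (i)--(iii) and contains $g'$. Finally, $|V(\Sigma'')\cap A'|\le K/4+800\lambda\le K/2$, so $(\Sigma'',g',A')$ is a stage. \qed

\section{Concluding remarks}\label{sec:conclusion}

We have determined the local resilience of $\Ynp$ with respect to spanning surfaces at all densities above $n^{-1/2}\log^{50}n$. We do not know whether the logarithmic factor can be removed. It is natural to expect that, for a fixed surface, the conclusion of Theorem~\ref{thm:main} holds as soon as $p\ge C(\eps)/\sqrt n$. More careful calculations should lower our exponent, but would not bring it to zero. Each of our absorbers has unbounded size, so they can only take care of $o(n)$ vertices, and the covering argument has to work inside sets of that size.

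In the dense case one can also force spanning surfaces by a condition on vertex degrees: Allsop, Lamaison, Lang, and Rathke~\cite{ALLR} showed that minimum vertex degree $(5/9+o(1))\binom n2$ is sufficient. This theorem has no direct sparse analogue. Fix a vertex $w$ of $Y\sim\Ynp$ and delete every face which avoids $w$ but contains an edge of $Y_w$. Then $w$ lies on no surface, while by \ref{Y1} every vertex has lost only an $O(p)$-fraction of its faces. It would be interesting to know whether the vertex-degree theorem transfers once one also requires every pair to have codegree at least $\eps np$.

{\small
\begin{thebibliography}{99}

\bibitem{APP} P.~Allen, O.~Parczyk, and V.~Pfenninger. Resilience for tight Hamiltonicity. \emph{Combinatorial Theory} 4, 2024.

\bibitem{ALLR} J.~Allsop, A.~Lamaison, R.~Lang, and S.~Rathke. Spanning components and surfaces under minimum vertex degree. arXiv:2512.24242.

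\bibitem{BP} G.~Bodwin and S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In \emph{Proceedings of PODC}, 2019.

\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os. On the existence of triangulated spheres in 3-graphs, and related problems. \emph{Period. Math. Hungar.} 3, 1973.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} 2, 1952.

\bibitem{FK} A.~Ferber and M.~Kwan. Dirac-type theorems in random hypergraphs. \emph{J. Combin. Theory Ser. B} 155, 2022.

\bibitem{FSST} M.~Fischer, N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c. Triangle resilience of the square of a Hamilton cycle in random graphs. \emph{J. Combin. Theory Ser. B} 152, 2022.

\bibitem{GHMN} A.~Georgakopoulos, J.~Haslegrave, R.~Montgomery, and B.~Narayanan. Spanning surfaces in 3-graphs. \emph{J. Eur. Math. Soc.} 24, 2022.

\bibitem{ILMPS} F.~Illingworth, R.~Lang, A.~M\"uyesser, O.~Parczyk, and A.~Sgueglia. Spanning spheres in Dirac hypergraphs. arXiv:2407.06275.

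\bibitem{Janzer} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.} 253, 2023.

\bibitem{JS} O.~Janzer and B.~Sudakov. On the Tur\'an number of the hypercube. \emph{Forum Math. Sigma} 12, 2024.

\bibitem{KLLT} J.~Kim, J.~Lee, H.~Liu, and T.~Tran. Rainbow cycles in properly edge-colored graphs. \emph{Combinatorica} 44, 2024.

\bibitem{KPTZ} A.~Kupavskii, A.~Polyanskii, I.~Tomon, and D.~Zakharov. The extremal number of surfaces. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{LS} C.~Lee and B.~Sudakov. Dirac's theorem for random graphs. \emph{Random Structures Algorithms} 41, 2012.

\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26, 2006.

\bibitem{LT} Z.~Luria and R.~J. Tessler. A sharp threshold for spanning 2-spheres in random 2-complexes. \emph{Proc. London Math. Soc.} 119, 2019.

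\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15, 2006.

\bibitem{Sankar} M.~Sankar. The Tur\'an number of surfaces. \emph{Bull. London Math. Soc.} 56, 2024.

\bibitem{SV} B.~Sudakov and V.~H. Vu. Local resilience of graphs. \emph{Random Structures Algorithms} 33, 2008.

\end{thebibliography}
}

\end{document}
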